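\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\nil}{\varnothing}

\begin{document}
\title{Generic Subsets of Random Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Every Martin-L\"of random set of integers has an infinite subset that computes no Martin-L\"of random set. We give a short proof of this theorem of Kjos-Hanssen and Liu, and hence of Kjos-Hanssen's earlier theorem that some random set has such a subset. The subset is built by plain finite extensions, using the pigeonhole principle and a zero-one law.
\end{abstract}

\section{Introduction}

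In Reverse Mathematics, Weak Weak K\"onig's Lemma provides Martin-L\"of random sets, whereas Ramsey-type principles typically provide only infinite subsets of given sets. To compare the two, one wants to know whether randomness can be recovered from an infinite subset of a random set. Kjos-Hanssen \cite{K09} showed that it cannot always be:
\begin{quote}
$(*)$ some Martin-L\"of random set has an infinite subset that computes no Martin-L\"of random set.
\end{quote}
He used random closed sets and energy integrals to code any real of positive effective Hausdorff dimension as an infinite subset of a random set. He then appealed to Miller's construction \cite{M} of a real of dimension $1/2$ that computes no random set. A second route to $(*)$ also has two steps. Every diagonally non-recursive (DNR) function computes an infinite subset of a random set (Greenberg and Miller \cite{GM}), and forcing with bushy trees yields a DNR function that computes no random set (Ambos-Spies et al.\ \cite{AKLS}; see \cite{KM} for an exposition of the method).

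After intermediate results in \cite{K11} and \cite{Liu}, Kjos-Hanssen and Liu \cite{KL} proved that
\begin{quote}
$(**)$ every Martin-L\"of random set has an infinite subset that computes no real of positive effective Hausdorff dimension.
\end{quote}
They force with tuples of Mathias conditions ranging over $\Pi^0_1$ classes of partitions. Monin and Patey \cite{MP} extended $(**)$ to Kurtz random sets by developing a theory of partition regular classes. Both papers contain more general basis theorems, which we do not reprove.

We show that $(**)$, and therefore $(*)$, needs none of this machinery: \emph{any sufficiently Cohen generic subset of the random set will do}. The whole proof consists of Lemmas \ref{product}, \ref{zeroone} and \ref{extend} and Theorem \ref{Main}, and it assumes only textbook facts about Kolmogorov complexity. The coding theorem of \cite{K09} is no longer needed. Since it is of interest in itself, we also give it a short proof, including the truth-table equivalence, as Theorem \ref{coding}.

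Several ingredients are borrowed. Lemma \ref{zeroone} is a case of Ku\v cera's effective zero-one law, and we prove it by his method (see \cite{Ku} and \cite[Section 2.1]{BDHMS}). Padding a condition with zeros in order to exploit randomness occurs in \cite{KL}, and upward closed classes of measure one occur in \cite{MP}. Searching for an output that is produced by a large set of oracles is familiar from bushy tree arguments. Lemma \ref{few} and its use in Theorem \ref{coding} adapt the argument of Greenberg and Miller \cite{GM}; see also \cite{BPS}. What appears to be new is that, with ``large'' read as ``of measure one'', the zero-one law lets us force divergence merely by appending zeros. The conditions therefore need no trees, reservoirs or partitions.

\begin{rem}
Infinite subsets of Martin-L\"of random sets compute DNR functions \cite{HJKLS}. So our argument also shows, without bushy trees, that some DNR function computes no Martin-L\"of random set.
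\end{rem}

\section{Two probability estimates}

We identify a subset of $\omega$ with its characteristic sequence, also called a real, and an integer $m$ with $\{0,\ldots,m-1\}$. Thus $X\cap m$ is the part of $X$ below $m$, and $X\setminus m$ is the rest of $X$. The string formed by the first $n$ bits of $X$ is $X\restrict n$. The fair-coin measure on $2^\omega$ is denoted by $\lambda$.

\begin{df}
For a family $\mc E$ of finite subsets of $\omega$, let
$$\la\mc E\ra=\{X\subseteq\omega: E\subseteq X\text{ for some }E\in\mc E\}.$$
Let $\mc E^k$ be the family of unions $E_1\cup\cdots\cup E_k$ of members of $\mc E$ such that, whenever $i<j$, all elements of $E_i$ are less than all elements of $E_j$. In particular, $\mc E^0=\{\nil\}$.
\end{df}

\begin{lem}\label{product}
For all $k$, we have $\lambda\la\mc E^k\ra\le(\lambda\la\mc E\ra)^k$.
\end{lem}
\begin{proof}
Partition $\la\mc E^k\ra$ into the events $A_t$, $t\in\omega$, where $X\in A_t$ if $t$ is least such that $X\cap t\in\la\mc E^k\ra$. If $X\in\la\mc E^{k+1}\ra$, then for some $t$ we have both $X\in A_t$ and $X\setminus t\in\la\mc E\ra$. These two events depend on disjoint sets of bits, and the second implies $X\in\la\mc E\ra$. Hence
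$$\lambda\la\mc E^{k+1}\ra\le\sum_t\lambda(A_t)\cdot\lambda\la\mc E\ra=\lambda\la\mc E^k\ra\cdot\lambda\la\mc E\ra,$$
and the lemma follows by induction.
\end{proof}

The second estimate is used only in Theorem \ref{coding}.

\begin{lem}\label{few}
Let $a\ge1$ be an integer and let $Q\subseteq 2^\omega$ be measurable with $\lambda(Q)\ge 2^{-a}$. Then at most $a$ integers $m$ satisfy $\lambda\{X\in Q:m\in X\}<2^{-3a}$.
\end{lem}
\begin{proof}
Suppose there are $a+1$ such integers. Each $X\in Q$ either omits them all or contains one of them. Since $a+1\le 2^{2a-1}$, we get the contradiction
$$\lambda(Q)<2^{-(a+1)}+(a+1)2^{-3a}\le 2^{-a}.$$
\end{proof}

\section{Subsets of Martin-L\"of random sets}

A \emph{Martin-L\"of test} is a sequence of uniformly $\Sigma^0_1$ classes $V_n\subseteq 2^\omega$ with $\lambda(V_n)\le 2^{-n}$. A set is \emph{Martin-L\"of random} if it lies outside $\bigcap_nV_n$ for every such test. Random sets are clearly infinite.

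We write $K$ for prefix-free Kolmogorov complexity and take logarithms to base 2. The following facts are standard \cite{DH}.
\begin{enumerate}
\item[(K1)] If $(\tau_n)_{n<\omega}$ is a computable sequence of strings, then $K(\tau_n)\le 2\log n$ for all sufficiently large $n$.
\item[(K2)] If $x$ is Martin-L\"of random, then $K(x\restrict n)\ge n-O(1)$.
\item[(K3)] The effective Hausdorff dimension of $x$ is $\liminf_n K(x\restrict n)/n$.
\end{enumerate}
The last is Mayordomo's characterization \cite{May}, and may be taken as the definition. Finite sets are coded by canonical indices, and all Turing functionals take values in $\{0,1\}$.

\begin{df}
A family $\mc E$ of finite sets \emph{recurs} in $R$ if $R\setminus m\in\la\mc E\ra$ for every $m$.
\end{df}

\begin{lem}[Zero-one law]\label{zeroone}
If a computably enumerable (c.e.) family $\mc E$ recurs in a Martin-L\"of random set $R$, then $\lambda\la\mc E\ra=1$.
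\end{lem}
\begin{proof}
Picking members of $\mc E$ inside $R$ one after another, we see that $R\in\la\mc E^k\ra$ for all $k$. If $\lambda\la\mc E\ra<1$, fix $d$ with $(\lambda\la\mc E\ra)^d\le 1/2$. By Lemma \ref{product}, the classes $\la\mc E^{dn}\ra$, $n<\omega$, form a Martin-L\"of test. They all contain $R$, a contradiction.
\end{proof}

An \emph{$R$-string} is a finite binary string $\sigma$ such that $\{i:\sigma(i)=1\}\subseteq R$.

\begin{lem}\label{extend}
Let $R$ be Martin-L\"of random, let $\Phi$ be a Turing functional, and let $N\in\omega$. Each $R$-string $\sigma$ extends to an $R$-string $\rho$ such that every $G\subseteq R$ beginning with $\rho$ satisfies
\begin{equation}\label{req}
\Phi^G\text{ is not total,}\quad\text{or}\quad K(\Phi^G\restrict n)\le 2\log n\text{ for some }n\ge N.
\end{equation}
\end{lem}
\begin{proof}
We may assume that for each $m$ there is a set $G_m\subseteq R$ beginning with $\sigma0^m$ such that $\Phi^{G_m}$ is total. Otherwise, some $\rho=\sigma0^m$ works.

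Let $F=\{i:\sigma(i)=1\}$. For each binary string $\tau$, let
$$\mc E_\tau=\{E\subseteq\omega\setminus|\sigma|: E\text{ is finite and }\Phi^{F\cup E}(i)\downarrow=\tau(i)\text{ for all }i<|\tau|\}.$$
This definition does not mention $R$, and the families $\mc E_\tau$ are uniformly c.e.

Fix $n$. By the pigeonhole principle, a single string $\tau$ equals $\Phi^{G_m}\restrict n$ for infinitely many $m$. For each such $m$, cutting $G_m\setminus|\sigma|$ off beyond the use of these $n$ computations gives a member of $\mc E_\tau$ contained in $R\setminus m$. So $\mc E_\tau$ recurs in $R$, and $\lambda\la\mc E_\tau\ra=1$ by Lemma \ref{zeroone}.

It follows that for each $n$ there are a string $\tau_n$ of length $n$ and a finite family $\mc D_n\subseteq\mc E_{\tau_n}$ with
$$\lambda\la\mc D_n\ra>1-2^{-n}.$$
This is a c.e.\ property of $(n,\tau_n,\mc D_n)$, so by searching we may take $\tau_n$ and $\mc D_n$ to be computable from $n$. By (K1), fix $M\ge N$ such that $K(\tau_n)\le2\log n$ for all $n\ge M$.

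The complements of the clopen sets $\la\mc D_n\ra$, $n\ge M$, form a Martin-L\"of test. Hence there are $n\ge M$ and $E\in\mc D_n$ with $E\subseteq R$. Let $\rho$ be an initial segment of $F\cup E$ that is longer than $\sigma$ and than the use of $\Phi^{F\cup E}\restrict n$. Then $\rho$ is an $R$-string extending $\sigma$, and $\Phi^G\restrict n=\tau_n$ for every $G$ beginning with $\rho$.
\end{proof}

\begin{thm}\label{Main}
Every Martin-L\"of random set $R$ has an infinite subset $G$ that computes no Martin-L\"of random set, and indeed no real of positive effective Hausdorff dimension.
\end{thm}
\begin{proof}
List all pairs $(\Phi,N)$ and start with the empty string. For each pair in turn, extend the current $R$-string by Lemma \ref{extend}, and then extend it again to include a new element of $R$. The limit $G$ is an infinite subset of $R$ that satisfies (\ref{req}) for all $\Phi$ and $N$. So each real $x$ computable from $G$ has $K(x\restrict n)\le 2\log n$ for infinitely many $n$. By (K2) and (K3), $x$ is not Martin-L\"of random and has dimension $0$.
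\end{proof}

This proves $(*)$ and $(**)$. As the extensions can be made from any $R$-string, the sets $G$ of Theorem \ref{Main} are comeager among the subsets of $R$.

We now turn to the coding theorem of \cite{K09}.

\begin{thm}\label{coding}
If a real $x$ has positive effective Hausdorff dimension, then some Martin-L\"of random set has an infinite subset that is truth-table equivalent to $x$.
\end{thm}
\begin{proof}
Let $P$ be the complement of the level $V_1$ of a universal Martin-L\"of test. Then $P$ is a $\Pi^0_1$ class of random sets with $\lambda(P)\ge1/2$. For finite $F$, let $P_F=\{X\in P:F\subseteq X\}$. The relation $\lambda(P_F)<q$, for finite $F$ and rational $q$, is c.e.

Fix a computable bijection $f:2^{<\omega}\to\omega$. For an integer $N$ to be chosen below, let
$$F_j=\{f(x\restrict n!):N<n\le N+j\},\qquad Y=\bigcup_jF_j.$$
The set $Y$ is infinite. Whether $f(\tau)\in Y$ is decided by the first $|\tau|$ bits of $x$. Conversely, to find $x(i)$ we take the least $n>N$ with $n!>i$ and ask whether $f(\tau)\in Y$ for some $\tau$ of length $n!$ with $\tau(i)=1$. Both procedures are truth-table reductions.

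We claim that if $N$ is large enough, then $\lambda(P_{F_j})\ge2^{-3^j}$ for all $j$. This holds for $j=0$. Suppose it holds for $j$ but not for $j+1$, and put $n=N+j$. Then $f(x\restrict(n+1)!)$ belongs to
$$W=\{m:\lambda(P_{F_j\cup\{m\}})<2^{-3^{j+1}}\}.$$
By Lemma \ref{few}, $W$ has at most $3^j$ elements, and we can enumerate $W$ given $N$, $j$ and $x\restrict n!$. So $x\restrict(n+1)!$ has a prefix-free description consisting of $1^N01^j0$, then $x\restrict n!$, and then $2j$ bits giving a position in the enumeration of $W$. Thus
$$K(x\restrict(n+1)!)\le n!+3n+c,$$
where $c$ does not depend on $N$ or $j$. The right side is $o((n+1)!)$, so by (K3) only finitely many $n$ satisfy this inequality. Choosing $N$ above all of them proves the claim.

The classes $P_{F_j}$ are therefore nonempty, and they are closed and decreasing. By compactness they have a common member, which is a Martin-L\"of random superset of $Y$.
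\end{proof}

The proof of Theorem \ref{Main} did not require the coin to be fair. It used only that the bits are independent, that the measures of clopen sets are uniformly computable, and that $R$ is infinite. The same conclusion therefore holds whenever $R$ is Martin-L\"of random for a Bernoulli measure with computable parameter $0<p<1$. This covers the arbitrarily sparse random sets mentioned at the end of \cite{K09}.

\end{document}
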